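\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,latexsym,theorem}

\newcommand{\cp}[1]{{\mathbb P}^{#1}}
\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newenvironment{pf}{\noindent{\bf Proof.}\ }{\hfill$\Box$\par\bigskip}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
{\theorembodyfont{\rmfamily} \newtheorem{rem}[theo]{Remark}}
\numberwithin{equation}{section}

\begin{document}

\title{{\sf\LARGE Standard-model bundles from two Hecke transforms}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Donagi, Ovrut, Pantev and Waldram found a family of genus one fibered
Calabi-Yau threefolds $Z$, with $\pi_{1}(Z)=\ZZ/2$, which carry positive
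dimensional families of stable bundles $\cV$ with Standard Model symmetry
group, $c_{3}(\cV)=6$ and $c_{2}(Z)-c_{2}(\cV)$ effective. We give a short
proof of their theorem, on a class of threefolds that contains theirs. On the
universal cover of $Z$ our bundles are modifications of the trivial bundle
along two abelian surfaces. They depend on $139$ parameters.

\smallskip\noindent
{\bf MSC 2020:} 14D21, 14J32, 14J60
\end{abstract}

\section{Introduction} \label{s-intro}

The purpose of this paper is to reprove, by elementary means, the existence
theorem of \cite{dopw} for vector bundles which lead from Heterotic M-theory
to the gauge group and the three generations of the Standard Model. We first
recall the problem and its known solutions, and then outline the construction.

A Heterotic vacuum involves a Calabi-Yau threefold $Z$ and a bundle on $Z$
with structure group $G'\subset E_{8}$. The gauge group seen in four
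dimensions, called the {\em symmetry group} of the bundle, is the centralizer
of $G'$, where $G'$ is taken as small as possible. Supersymmetry corresponds to
Mumford stability, the cancellation of anomalies by five-branes bounds $c_{2}$,
and $c_{3}/2$ counts generations. With the choice $G'=SU(5)\times\ZZ/2$ made in
\cite{dopw}, one arrives at the following question.

\bigskip\noindent
{\bf Main Problem.} Construct a Calabi-Yau threefold $Z$ with
$\pi_{1}(Z)=\ZZ/2$ and a stable bundle $\cV$ of rank five on $Z$ such that
\begin{itemize}
\item[$\lozenge$] $\det\cV\cong\cO_{Z}$ and $c_{3}(\cV)=6$;
\item[$\lozenge$] a reduced curve on $Z$ represents $c_{2}(Z)-c_{2}(\cV)$;
\item[$\lozenge$] the $G'_{\CC}$-bundle formed by $\cV$ and the universal cover
of $Z$ has symmetry group isogenous to $SU(3)\times SU(2)\times U(1)$.
\end{itemize}

We solve it on the quotients of Schoen's fiber products \cite{schoen} described
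in Section~\ref{s-cy3}. These include the nine dimensional family of
\cite{dopw}.

\begin{theo} \label{theo-main}
Let $Z$ be the threefold attached to any Schoen datum
(Definition~\ref{def-datum}). Then $Z$ is a genus one fibered Calabi-Yau
threefold with $\pi_{1}(Z)=\ZZ/2$. For a suitable ample class on $Z$, the Main
Problem has an irreducible $139$ dimensional family of pairwise non-isomorphic
solutions $\cV$. For each of them $c_{2}(Z)-c_{2}(\cV)$ is the class of a
smooth curve of genus one.
\end{theo}

As in \cite{dopw}, whose labels we keep, the work is done on the universal
cover. There we need a quadruple $(X,\tau,H,V)$ with these properties:
\begin{itemize}
\item[$(\ZZ/2)$] $\tau$ is a free involution of a simply connected Calabi-Yau
threefold $X$.
\item[{\bf (S)}] The rank five bundle $V$ is stable for the ample class $H$.
\item[{\bf (I)}] $\tau$ lifts to an involution of $V$.
\item[{\bf (C1)}] $\det V$ is equivariantly trivial.
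\item[{\bf (C2)}] $c_{2}(X)-c_{2}(V)$ is the class of a reduced
$\tau$-invariant curve.
\item[{\bf (C3)}] $c_{3}(V)=12$.
\end{itemize}

In \cite{dopw}, and in the variant of Bouchard and Donagi \cite{bd}, $V$ is an
extension of two bundles given by spectral covers. Condition {\bf (I)} then
rests on the Fourier-Mukai calculations of \cite{dopw-i} and on density
statements in Jacobians. Andreas and Hoffmann \cite{ah} found a solution
without spectral covers, on other threefolds. They pull back two stable rank
two bundles from $\cp{1}\times\cp{1}$, form two successive non-split
extensions, perturb the polarization after each, and solve the resulting
numerical constraints. The sums of line bundles used in \cite{aglp} are only
polystable, and have larger symmetry groups.

Our construction uses neither spectral covers nor extension classes. The
threefold $X$ is fibered over $\cp{1}$ in abelian surfaces, and $\tau$
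preserves two of the fibers. We start with the trivial bundle of rank five.
Along the first invariant fiber we allow a pole in one varying direction, and
along the second we impose one varying linear condition. The result $V$ is
invariant by inspection. Since the fibers have trivial normal bundles, their
contributions add in $c_{2}$ and subtract in $c_{1}$ and $c_{3}$. Stability
holds because a destabilizing subsheaf would be constant along both fibers,
while the pole direction and the linear condition move.

The tools are classical. Hecke (or elementary) transforms of trivial bundles go
back to Maruyama \cite{maruyama} and include the Lazarsfeld-Mukai bundles
\cite{lazarsfeld}. Nakashima \cite{nakashima} used them to obtain stable
bundles on Calabi-Yau manifolds, and Hecke transforms serve to alter the Chern
classes of spectral bundles in \cite{opp,dopw}. The closest precedent we know
is \cite[Section~4]{ah}, where, following Brosius \cite{brosius}, the auxiliary
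rank two bundles on $\cp{1}\times\cp{1}$ are made by modifying a split bundle
along the two invariant fibers of a ruling. Polarizations for which the fibers
are small are taken from \cite[Section~7]{fmw}, and testing stability on
exterior powers is the idea of Hoppe's criterion \cite{hoppe}. Our contribution
is the observation that two opposite transforms along abelian surfaces already
solve the whole problem.

Section~\ref{s-cy3} introduces the threefolds. Section~\ref{s-construction}
defines $V$ and checks {\bf (I)} and {\bf (C1)}. Section~\ref{s-numerics}
proves {\bf (C2)}, {\bf (C3)} and {\bf (S)}. In Section~\ref{s-summary} we
descend to $Z$, determine the symmetry group and count parameters. In the body
of the paper we compare Chern classes on $Z$ after pulling back to $X$, that is
modulo torsion, as is done in \cite{dopw}. Appendix~\ref{app-torsion} shows
that the result also holds integrally. No result of \cite{dopw} or
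\cite{dopw-i} is used in the proofs.

\section{Schoen threefolds with free involutions} \label{s-cy3}

Fix a coordinate $t$ on $\cp{1}$. Rational elliptic surfaces
$\beta:B\to\cp{1}$ are assumed to be relatively minimal and to have a section.
Thus $B$ is simply connected, $K_{B}^{-1}=\beta^{*}\cO(1)$ and $c_{2}(B)=12$. A
{\em reflection} of a genus one curve is a map of the form $x\mapsto-x$ for
some choice of origin.

\begin{defi} \label{def-datum}
A Schoen datum consists of rational elliptic surfaces $\beta:B\to\cp{1}$ and
$\beta':B'\to\cp{1}$, with fibers $f_{t}$ and $f'_{t}$, and of involutions
$\tau_{B}$ and $\tau_{B'}$ covering $t\mapsto-t$, such that:
\begin{itemize}
\item[{\em (a)}] $\beta$ and $\beta'$ have no common critical value, and both
are smooth over $0$ and $\infty$;
\item[{\em (b)}] the involutions act on $f_{0}$ and $f'_{\infty}$ as
translations of order two, and on $f_{\infty}$ and $f'_{0}$ as reflections.
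\end{itemize}
We put $X=B\times_{\cp{1}}B'$, $\tau=\tau_{B}\times_{\cp{1}}\tau_{B'}$ and
$Z=X/\tau$.
\end{defi}

The pairs of surfaces in \cite[Sections~2 and 6.1]{dopw} are Schoen data. They
are also required to have fibers of type $I_{2}$, which we neither need nor
exclude.

Here is a direct construction of a family of examples. Let
$\iota(x,y)=(-x,-y)$ act on $\cp{1}\times\cp{1}$, and take general forms of
bidegree $(2,2)$
\[
P\in\langle 1,x^{2},y^{2},x^{2}y^{2},xy\rangle,\qquad
Q\in\langle x,y,x^{2}y,xy^{2}\rangle .
\]
The first linear system is base point free. The base points of the second are
the four fixed points of $\iota$, and $Q$ has a non-zero linear term at each of
them. By Bertini's theorem $\{P=0\}$ and $\{Q=0\}$ are smooth genus one curves
meeting transversally. So $B=\{P=tQ\}$ is the blow-up of their eight common
points, a rational elliptic surface. The involution
$(x,y,t)\mapsto(-x,-y,-t)$ has no fixed point on $f_{0}$ and four on
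$f_{\infty}$, so it is a translation on the former and a reflection on the
latter. Take a second such pair $P',Q'$ and put $B'=\{tP'=\lambda Q'\}$. Varying
$\lambda\in\CC^{\times}$ rescales the critical values of $\beta'$, so (a) holds
for general $\lambda$.

From now on fix any Schoen datum. Write $A_{t}=f_{t}\times f'_{t}$ for the
fibers of $X\to\cp{1}$, and put
\[
A=[A_{t}],\qquad \phi=[f_{t}\times\op{pt}],\qquad
\phi'=[\op{pt}\times f'_{t}].
\]
Then $A^{2}=0$, and $A_{0}$, $A_{\infty}$ are $\tau$-invariant abelian surfaces
with trivial normal bundles. The next lemma, which gives $(\ZZ/2)$, is well
known \cite{schoen,dopw}.

\begin{lem} \label{lem-X}
$X$ is a simply connected Calabi-Yau threefold with $c_{2}(X)=12\phi+12\phi'$.
The involution $\tau$ is free, and $Z$ is a genus one fibered Calabi-Yau
threefold with $\pi_{1}(Z)=\ZZ/2$.
\end{lem}
\begin{pf}
By (a) the map $\beta\times\beta'$ is transversal to the diagonal. So $X$ is a
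smooth divisor in $B\times B'$ with normal bundle $\cO_{X}(2A)$, and it is
connected because the $A_{t}$ are. Adjunction gives $K_{X}\cong\cO_{X}$, and we
read off $c_{2}(X)$ from
\[
c(X)=(1+A+12\phi')(1+A+12\phi)(1+2A)^{-1}.
\]
Let $e$, $e'$ be sections of $\beta$, $\beta'$. The union of the smooth $A_{t}$
is a fiber bundle with a section $(e,e')$. Its fundamental group surjects onto
$\pi_{1}(X)$, and is generated by loops in this section, in $f_{t}\times e'(t)$
and in $e(t)\times f'_{t}$. Each such loop lies in
$B\times_{\cp{1}}e'\cong B$ or in $e\times_{\cp{1}}B'\cong B'$. Hence
$\pi_{1}(X)=1$, and so $h^{1}(\cO_{X})=h^{2}(\cO_{X})=0$.

By (b), $\tau$ has no fixed point on $A_{0}$ or $A_{\infty}$, so it is free.
Therefore $\pi_{1}(Z)=\ZZ/2$, $h^{1}(\cO_{Z})=h^{2}(\cO_{Z})=0$ and
$\chi(\cO_{Z})=\chi(\cO_{X})/2=0$. It follows that $Z$ has a non-zero
holomorphic $3$-form. This form has no zeros, since its pullback to $X$ has
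none. The genus one fibration is $Z\to B'/\tau_{B'}$.
\end{pf}

\section{The construction} \label{s-construction}

\subsection{Line bundles on the invariant fibers}

Superscripts $\pm$ will denote the eigenspaces of $\tau$. Each of $A_{0}$,
$A_{\infty}$ is a product of a curve $T$ on which $\tau$ is a translation and a
curve $R$ on which $\tau$ is a reflection.

\begin{lem} \label{lem-L}
For every $d\geq2$ there is a $\tau$-equivariant line bundle $L=M\boxtimes N$
on $T\times R$, with $\deg M=6$ and $\deg N=d$, such that $H^{0}(L)^{+}$ has
dimension $3d$ and generates $L$.
\end{lem}
\begin{pf}
Let $M$ be the pullback of a line bundle $\overline{M}$ of degree three on the
genus one curve $T/\tau$. If $\eta$ is the $2$-torsion line bundle defining the
cover $T\to T/\tau$, then $H^{0}(M)^{+}=H^{0}(\overline{M})$ and
$H^{0}(M)^{-}=H^{0}(\overline{M}\otimes\eta)$. So each eigenspace has dimension
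three and generates $M$. Let $N=\cO_{R}(d\cdot o)$ for a fixed point $o\in R$.
Then
\[
H^{0}(L)^{+}=\big(H^{0}(M)^{+}\otimes H^{0}(N)^{+}\big)\oplus
\big(H^{0}(M)^{-}\otimes H^{0}(N)^{-}\big)
\]
has dimension $3d$. Let $(x,y)\in T\times R$. Since $d\geq 2$, some
eigensection of $N$ is non-zero at $y$. Multiplying it by a section of $M$ of
the same sign which is non-zero at $x$, we get an invariant section which is
non-zero at $(x,y)$.
\end{pf}

Let $L_{0}$ on $A_{0}$ and $L_{\infty}$ on $A_{\infty}$ be the bundles given by
the lemma for $d=6$ and $d=5$ respectively. Their invariants are listed in
Table~\ref{table-L}.

\begin{table}[!ht]
\begin{center}
\begin{tabular}{|c||c|c|c|c|} \hline
 & degrees on $(f,f')$ & $c_{1}(L)$ as a class on $X$ & $c_{1}(L)^{2}/2$ &
$\dim H^{0}(L)^{+}$ \\ \hline\hline
$L_{0}$ & $(6,6)$ & $6\phi+6\phi'$ & $36$ & $18$ \\ \hline
$L_{\infty}$ & $(5,6)$ & $6\phi+5\phi'$ & $30$ & $15$ \\ \hline
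\end{tabular}
\end{center}
\caption{The line bundles $L_{0}$ and $L_{\infty}$}
\label{table-L}
\end{table}

Put $E=\CC^{5}$ and choose two quintuples of invariant sections
\[
p\in E\otimes H^{0}(L_{0})^{+},\qquad
q\in E^{\vee}\otimes H^{0}(L_{\infty})^{+}.
\]
Call $(p,q)$ {\em admissible} if each quintuple is linearly independent and has
no common zero. This is a Zariski open condition. It is non-empty, since three
general members of a base point free linear system on a surface have no common
point. For an admissible pair we obtain non-zero vectors $p(x)\in E$ for
$x\in A_{0}$, and non-zero covectors $q(x)\in E^{\vee}$ for $x\in A_{\infty}$.
They are defined up to scale and depend only on the $\tau$-orbit of $x$. Linear
independence means that
\begin{equation} \label{eq-span}
\text{the $p(x)$ span $E$, and the $q(x)$ span $E^{\vee}$.}
\end{equation}

\subsection{The bundle $V$}

Fix an admissible pair. Let $V=V_{p,q}\subset E\otimes\cO_{X}(A_{0})$ be the
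subsheaf of sections $s$ such that
\[
\boxed{\;(ts)(x)\in\CC\,p(x)\ \text{ for } x\in A_{0},\qquad
s(x)\in\ker q(x)\ \text{ for } x\in A_{\infty}.\;}
\]
In the language of \cite{dopw}, we have applied to $E\otimes\cO_{X}$ an
up-Hecke transform along $A_{0}$ and a down-Hecke transform along $A_{\infty}$.

Away from these two fibers $V=E\otimes\cO_{X}$. Near a point of $A_{0}$, choose
a frame $v_{1},\ldots,v_{5}$ of $E\otimes\cO_{X}$ such that $v_{1}$ is
proportional to $p$ along $A_{0}$. Near a point of $A_{\infty}$, choose one
such that $v_{2},\ldots,v_{5}$ span $\ker q$ along $A_{\infty}$. The local
equations of $A_{0}$ and $A_{\infty}$ are $t$ and $t^{-1}$, so in both cases
\begin{equation} \label{eq-frame}
t^{-1}v_{1},\ v_{2},\ v_{3},\ v_{4},\ v_{5}
\end{equation}
is a local basis of $V$. In particular $V$ is a vector bundle of rank five.

\subsection{Invariance}

\begin{lem} \label{lem-invariance}
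$V$ satisfies {\bf (I)} and {\bf (C1)}.
\end{lem}
\begin{pf}
The conditions defining $V$ are $\tau$-invariant, so $s\mapsto-\tau^{*}s$ is an
involution of $V$ covering $\tau$. Let $0\neq\epsilon\in\wedge^{5}E$. By
\eqref{eq-frame}, $t^{-1}\epsilon$ is a nowhere vanishing section of $\det V$.
Since $\tau^{*}t=-t$, our involution multiplies it by $(-1)^{5}\cdot(-1)=1$.
\end{pf}

\section{Numerical conditions and stability} \label{s-numerics}

\subsection{The Chern classes of $V$}

\begin{lem} \label{lem-chern}
$c_{2}(V)=12\phi+11\phi'$, and $V$ satisfies {\bf (C2)} and {\bf (C3)}.
\end{lem}
\begin{pf}
Let $i_{0}$, $i_{\infty}$ be the inclusions of the two fibers, and let
$W\subset V$ be the subsheaf of sections without a pole. Evaluation of $q$ and
the residue $s\mapsto(ts)_{|A_{0}}$ give exact sequences
\begin{equation} \label{eq-sequences}
\begin{gathered}
0\to W\to E\otimes\cO_{X}\to i_{\infty*}L_{\infty}\to0,\\
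0\to W\to V\to i_{0*}L_{0}^{-1}\to0 .
\end{gathered}
\end{equation}
The normal bundles are trivial, so Grothendieck-Riemann-Roch and
Table~\ref{table-L} yield
\[
ch(V)=5+i_{0*}ch(L_{0}^{-1})-i_{\infty*}ch(L_{\infty})
=5-(12\phi+11\phi')+(36-30)\op{pt}.
\]
As $c_{1}(V)=0$, we have $c_{2}(V)=-ch_{2}(V)$ and $c_{3}(V)=2\,ch_{3}(V)=12$.
Finally $c_{2}(X)-c_{2}(V)=\phi'$ is the class of the smooth invariant curve
$\{o\}\times f'_{\infty}$, where $o\in f_{\infty}$ is the fixed point used to
define $L_{\infty}$.
\end{pf}

\subsection{Stability of $V$}

Let $H_{0}$ be the pullback of an ample class on $Z$, and put
\[
m=A\cdot H_{0}^{2}>0,\qquad H=H_{0}+nA
\]
for any integer $n\geq m$. Since $A$ is nef, $H$ is ample. From
$H^{2}=H_{0}^{2}+2nA\cdot H_{0}$ we get $A\cdot H^{2}=m$. A prime divisor $D$
which dominates $\cp{1}$ has $D\cdot A\cdot H_{0}\geq1$, and therefore
\begin{equation} \label{eq-horizontal}
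D\cdot H^{2}>2m .
\end{equation}

\begin{prop} \label{prop-stable}
For every admissible pair, $V$ is $H$-stable.
\end{prop}
\begin{pf}
Suppose that $F\subset V$ has rank $k$, with $0<k<5$, and that
$c_{1}(F)\cdot H^{2}\geq0$. Passing to exterior powers and using
\eqref{eq-frame}, we get a non-zero map from the line bundle
$\det F=(\wedge^{k}F)^{\vee\vee}$,
\[
\sigma:\det F\to\wedge^{k}V\subset\wedge^{k}E\otimes\cO_{X}(A_{0}).
\]
In a basis of $\wedge^{k}E$, the coordinates of $\sigma$ are sections of
$(\det F)^{-1}(A_{0})$. Let $D\geq 0$ be the divisor of a non-zero coordinate.
Then $\sigma$ is a section of $\wedge^{k}E\otimes\cO_{X}(D)$, and
\begin{equation} \label{eq-small}
D\cdot H^{2}=m-c_{1}(F)\cdot H^{2}\leq m .
\end{equation}
By \eqref{eq-horizontal} every component of $D$ lies in a fiber, so it is
either equal to $A_{0}$ or disjoint from it. Hence $\cO_{X}(D)$ is trivial on
$A_{0}$, and likewise on $A_{\infty}$. The restrictions of $\sigma$ to these
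fibers are therefore constants $\omega_{0},\omega_{\infty}\in\wedge^{k}E$.

By \eqref{eq-frame}, the residue of a section of $\wedge^{k}V$ along $A_{0}$ is
divisible by $v_{1}$, and its value along $A_{\infty}$ involves only
$v_{2},\ldots,v_{5}$. Thus
\[
p(x)\wedge\omega_{0}=0\ \text{ for all } x\in A_{0},\qquad
q(x)\,\lrcorner\,\omega_{\infty}=0\ \text{ for all } x\in A_{\infty}.
\]
By \eqref{eq-span}, $\omega_{0}$ is killed by exterior multiplication with
every vector, and $\omega_{\infty}$ by contraction with every covector. Since
$0<k<5$, both vanish. So $D\geq A_{0}+A_{\infty}$ and $D\cdot H^{2}\geq2m$,
contrary to \eqref{eq-small}.
\end{pf}

\section{Summary of the construction} \label{s-summary}

We now assemble the proof of Theorem~\ref{theo-main}. The assertions about $Z$
itself are in Lemma~\ref{lem-X}.

\subsection{The bundles on $Z$}

By Lemma~\ref{lem-invariance}, each $V_{p,q}$ descends to a bundle $\cV$ on $Z$
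with trivial determinant. By Lemma~\ref{lem-chern}, $c_{3}(\cV)=6$ and
$c_{2}(Z)-c_{2}(\cV)$ is the class of the smooth genus one curve
$(\{o\}\times f'_{\infty})/\tau$. The divisor $A_{0}$ is the pullback of
$A_{0}/\tau$, so $H$ is the pullback of an ample class on $Z$, independent of
$(p,q)$. A subsheaf destabilizing $\cV$ would pull back to one destabilizing
$V$, so $\cV$ is stable by Proposition~\ref{prop-stable}.

\subsection{The symmetry group}

The bundle $\cV$ and the cover $X\to Z$ define a principal bundle on $Z$ with
group $G'_{\CC}=SL(5,\CC)\times\ZZ/2$.

\begin{lem} \label{lem-group}
This bundle has no holomorphic reduction to a proper reductive subgroup of
$G'_{\CC}$.
\end{lem}
\begin{pf}
Suppose it reduces to a reductive subgroup $K$. Since $X$ is connected, $K$
maps onto $\ZZ/2$. Since $X$ is simply connected, $V$ reduces to the identity
component $K^{0}\subset SL(5,\CC)$. A stable bundle is indecomposable, so
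$K^{0}$ acts irreducibly on $\CC^{5}$. By Schur's lemma $K^{0}$ has finite
center, and because $5$ is prime its Lie algebra is simple. The simple Lie
algebras with an irreducible five dimensional representation are
$\mathfrak{sl}_{2}$, $\mathfrak{so}_{5}$ and $\mathfrak{sl}_{5}$. In the first
two cases the representation is self-dual, which would force $c_{3}(V)=0$.
Hence $K^{0}=SL(5,\CC)$ and $K=G'_{\CC}$.
\end{pf}

Recall the standard subgroup $(SU(5)\times SU(5))/(\ZZ/5)\subset E_{8}$, each of
whose two factors is the centralizer of the other in $E_{8}$. The group
$G'=SU(5)\times\ZZ/2$ is generated by the first factor and the element
$\op{diag}(1,1,1,-1,-1)$ of the second. By Lemma~\ref{lem-group} the symmetry
group is the centralizer of all of $G'$, namely
\[
S(U(3)\times U(2))\cong(SU(3)\times SU(2)\times U(1))/(\ZZ/6).
\]

\subsection{The number of parameters}

\begin{lem} \label{lem-moduli}
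Every isomorphism $g:V_{p,q}\to V_{p',q'}$ is given by a constant element of
$GL(E)$. It satisfies $gp\in\CC^{\times}p'$ and $q'g\in\CC^{\times}q$.
\end{lem}
\begin{pf}
Away from $A_{0}\cup A_{\infty}$, $g$ is a matrix of regular functions. These
are constant on fibers, so they are Laurent polynomials in $t$. A vector
$v\in E$ is a section of $V_{p,q}$ near $A_{0}$. Hence $gv$ has at most a
simple pole at $t=0$, whose residue is proportional to every $p'(x)$. By
\eqref{eq-span} the residue is zero, so $g$ is regular at $t=0$.

The basis dual to \eqref{eq-frame} shows that, near $A_{\infty}$, the sections
of $V_{p,q}^{\vee}$ are the covector valued functions with at most a simple
pole in the direction of $q$. So the same argument, applied to the transpose,
shows that $g$ is regular at $t=\infty$. Thus $g$ is constant. It carries
$\CC\,p(x)$ to $\CC\,p'(x)$ and $\ker q(x)$ to $\ker q'(x)$. The factors of
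proportionality between $gp$ and $p'$, and between $q'g$ and $q$, are regular
functions on $A_{0}$ and $A_{\infty}$, hence constants.
\end{pf}

Choose bases of $H^{0}(L_{0})^{+}$ and $H^{0}(L_{\infty})^{+}$, so that $p$ and
$q$ become matrices of sizes $5\times18$ and $5\times15$. Consider the
admissible pairs in which the first five columns of $p$ form the identity
matrix and the first entry of $q$ is $1$. A general pair can be brought to this
form by acting with $GL(E)$ and rescaling $q$. So these pairs form a non-empty
open subset $U$ of an affine space of dimension
\[
5\cdot13+(5\cdot15-1)=139 .
\]
The definition of $V$, applied on $X\times U$, exhibits the $V_{p,q}$ as an
algebraic family of equivariant bundles. By Lemma~\ref{lem-moduli}, an
isomorphism between two members is a scalar, and then $p=p'$ and $q=q'$. This
completes the proof of Theorem~\ref{theo-main}. \hfill $\Box$

\begin{rem}
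The parameter count in \cite[Section~6.2]{dopw} lists infinitely many families
of dimension $96$. Slicing $U$ gives infinitely many disjoint families of that
dimension. In \cite{dopw} the families are called components of the moduli
space for a fixed $H$, but no construction can give infinitely many distinct
components. Indeed, Bogomolov's inequality and {\bf (C2)} give
$0\leq c_{2}(V)\cdot H\leq c_{2}(X)\cdot H$. So only finitely many Hilbert
polynomials occur, and stable bundles with a given Hilbert polynomial form a
bounded family \cite[Theorems~3.3.7 and 7.3.1]{hl}.
\end{rem}

\appendix

\section{Integral Chern classes} \label{app-torsion}

Here we check that the formula for $c_{2}(Z)-c_{2}(\cV)$ holds in
$H^{4}(Z,\ZZ)$. Let $o\in f_{\infty}$ and $o'\in f'_{0}$ be the fixed points
used to define $L_{\infty}$ and $L_{0}$. Let $\gamma,\gamma'\in H^{4}(Z,\ZZ)$
be the classes of $(f_{0}\times\{o'\})/\tau$ and
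$(\{o\}\times f'_{\infty})/\tau$. The pushforwards of $\phi$ and $\phi'$ to $Z$
are $2\gamma$ and $2\gamma'$.

\begin{lem}
In $H^{4}(Z,\ZZ)$ we have $c_{2}(\cV)=12\gamma+11\gamma'$ and
$c_{2}(Z)=12\gamma+12\gamma'$.
\end{lem}
\begin{pf}
Put $S_{j}=A_{j}/\tau$ for $j=0,\infty$. The $2$-torsion line bundle of the
cover $X\to Z$ is $\kappa=\cO_{Z}(S_{0}-S_{\infty})$. Its restriction to
$S_{j}$ is the pullback of the degree zero bundle $\eta$ on $T/\tau$, so it is
topologically trivial. Consequently:
\begin{itemize}
\item[$(*)$] line bundles on $S_{j}$ with isomorphic pullbacks to $A_{j}$ have
the same integral Chern class.
\end{itemize}
Applied to the normal bundles, $(*)$ shows that all products of two of the
classes $[S_{0}]$, $[S_{\infty}]$ vanish. Every first Chern class on $Z$ that
occurs below is a combination of these, so $c_{2}$ is additive in the exact
sequences that we use.

The sequences \eqref{eq-sequences} descend to $Z$. There $E\otimes\cO_{X}$
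becomes $\kappa^{\oplus5}$, and $L_{j}$ becomes a line bundle $\cL_{j}$ on
$S_{j}$. For a line bundle $\cL$ on a smooth divisor $i:S\to Z$, Riemann-Roch
without denominators \cite[Section~15.3]{fulton} gives
$c_{2}(i_{*}\cL)=[S]^{2}-i_{*}c_{1}(\cL)$. By $(*)$ and the construction in
Lemma~\ref{lem-L},
\[
c_{2}(\cV)=i_{*}c_{1}(\cL_{0})+i_{*}c_{1}(\cL_{\infty})
=(3\cdot2\gamma'+6\gamma)+(3\cdot2\gamma+5\gamma').
\]

The pullbacks of $T_{B}$ and $T_{B'}$ to $X$ descend to bundles $\cT$ and
$\cT'$ on $Z$. The normal bundle sequence of $X\subset B\times B'$ gives
$c_{2}(Z)=c_{2}(\cT)+c_{2}(\cT')$. Choose a $\tau_{B}$-invariant $C^{\infty}$
vector field on $B$ with non-degenerate zeros, radial near the four fixed points
$o_{1},\ldots,o_{4}\in f_{\infty}$. Its other zeros form free orbits and have
total index $12-4=8$. It induces a transversal section of $\cT$, whose zero
locus gives
\[
c_{2}(\cT)=4\cdot2\gamma'+\sum_{a=1}^{4}
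\big[(\{o_{a}\}\times f'_{\infty})/\tau\big].
\]
The divisor $o_{1}+\cdots+o_{4}$ on $f_{\infty}$ is linearly equivalent to
$4o$, so by $(*)$ the last sum is $4\gamma'$. Thus $c_{2}(\cT)=12\gamma'$, and
symmetrically $c_{2}(\cT')=12\gamma$.
\end{pf}

\begin{thebibliography}{DOPW2}

\bibitem[AGLP]{aglp} L.~Anderson, J.~Gray, A.~Lukas and E.~Palti, Two hundred
heterotic standard models on smooth Calabi-Yau threefolds, arXiv:1106.4804.

\bibitem[AH]{ah} B.~Andreas and N.~Hoffmann, $SU(5)$ heterotic Standard Model
bundles, arXiv:1111.1099.

\bibitem[BD]{bd} V.~Bouchard and R.~Donagi, An $SU(5)$ heterotic Standard
Model, arXiv:hep-th/0512149.

\bibitem[Br]{brosius} J.~E.~Brosius, Rank-2 vector bundles on a ruled surface
I, {\em Math. Ann.} 265 (1983).

\bibitem[DOPW1]{dopw-i} R.~Donagi, B.~Ovrut, T.~Pantev and D.~Waldram, Spectral
involutions on rational elliptic surfaces, arXiv:math/0008011.

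\bibitem[DOPW2]{dopw} R.~Donagi, B.~Ovrut, T.~Pantev and D.~Waldram,
Standard-model bundles, arXiv:math/0008010.

\bibitem[FMW]{fmw} R.~Friedman, J.~Morgan and E.~Witten, Vector bundles over
elliptic fibrations, {\em J. Algebraic Geom.} 8 (1999), 279--401.

\bibitem[Fu]{fulton} W.~Fulton, {\em Intersection theory}, 2nd ed., Springer,
1998.

\bibitem[Ho]{hoppe} H.~J.~Hoppe, Generischer Spaltungstyp und zweite
Chernklasse stabiler Vektorraumb\"undel vom Rang 4 auf ${\mathbb P}_{4}$,
{\em Math. Z.} 187 (1984).

\bibitem[HL]{hl} D.~Huybrechts and M.~Lehn, {\em The geometry of moduli spaces
of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[La]{lazarsfeld} R.~Lazarsfeld, Brill-Noether-Petri without
degenerations, {\em J. Differential Geom.} 23 (1986).

\bibitem[Ma]{maruyama} M.~Maruyama, On a family of algebraic vector bundles, in
{\em Number theory, algebraic geometry and commutative algebra}, Kinokuniya,
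Tokyo, 1973.

\bibitem[Na]{nakashima} T.~Nakashima, A construction of stable vector bundles
on Calabi-Yau manifolds, {\em J. Geom. Phys.} 49 (2004).

\bibitem[OPP]{opp} B.~Ovrut, T.~Pantev and J.~Park, Small instanton transitions
in heterotic M-theory, arXiv:hep-th/0001133.

\bibitem[Sc]{schoen} C.~Schoen, On fiber products of rational elliptic surfaces
with section, {\em Math. Z.} 197 (1988).

\end{thebibliography}

\end{document}
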